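\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Degenerate Tur\'an densities of union-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $U(n,r)$ be the largest number of edges in an $r$-uniform hypergraph on $n$ vertices in which every pair of edges is determined by its union. In 1986 Frankl and F\"uredi proved that $U(n,r)=\Theta(n^{\lceil 4r/3\rceil/2})$, but the leading constant has been known only for $r=3$ and $r=4$. We determine it for every $r$ divisible by three:
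$$\lim_{n\to\infty}\frac{U(n,3k)}{n^{2k}}=\frac{k!}{(3k)!}\cdot\max_{d\in\{1,2,\ldots\}}\frac{d\binom{2k}{k}}{\binom{2k}{k}+d(d-1)}.$$
This exceeds the density of a Steiner system by a factor that grows exponentially with $k$. For the same uniformities we find the leading constants for weakly union-free hypergraphs, separable codes, and sparse parity-check matrices of distance five. For the other uniformities we locate the constant only up to a factor $2^{O(r)}$.

The main construction follows the method of Shangguan and Tamo, in which all large intersections are confined to copies of one fixed component. Here the copies have to form two approximate decompositions at once, one of a family of $2k$-sets and one of a family of pairs of disjoint $k$-sets.
\end{abstract}

\section{Introduction}

\noindent A classical group of Tur\'an-type problems asks how large a hypergraph can be if small sets of edges can be recovered from their unions. Such hypergraphs appear in the work of Kautz and Singleton \cite{KS} on superimposed codes. This paper is about the case of two edges, which Erd\H{o}s \cite{Erdos} posed for uniform hypergraphs.

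An {\it $r$-graph} is a family of $r$-element sets, called {\it edges}. It is {\it $r$-partite} if its vertices can be divided into $r$ parts so that each edge has one vertex in each part. An $r$-graph is {\it weakly union-free} if no four distinct edges satisfy $A\cup B=C\cup D$. It is {\it union-free} if, in addition, no three distinct edges satisfy $A\cup B=A\cup C$. The last equation says that the symmetric difference $B\sd C$ lies in $A$, so it never holds in an $r$-partite $r$-graph. Let $U(n,r)$ and $W(n,r)$ be the largest sizes of a union-free and of a weakly union-free $r$-graph on $n$ vertices.

For $r=2$ these are the Tur\'an numbers of $\{C_3,C_4\}$ and of $C_4$. Thus $W(n,2)=(\frac12+o(1))n^{3/2}$ \cite{Brown,ERS}, while the asymptotic value of $U(n,2)$ is a well-known question of Erd\H{o}s. Frankl and F\"uredi \cite{FF84,FF86} proved that
\begin{equation}\label{small}
U(n,3)\sim\frac{n^2}{6},\qquad W(n,3)\sim\frac{n^2}{3},\qquad U(n,4)\sim\frac{n^3}{24},
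\end{equation}
and that for every fixed $r$ both $U(n,r)$ and $W(n,r)$ have order $n^{h(r)}$, where
$$h(r):=\frac12\Big\lceil\frac{4r}{3}\Big\rceil.$$
What remains is to find the corresponding {\it degenerate Tur\'an densities}.

\begin{question}\label{question}
For a fixed $r$, do the limits
$$\pi_U(r):=\lim_{n\to\infty}\frac{U(n,r)}{n^{h(r)}}\qquad\text{and}\qquad \pi_W(r):=\lim_{n\to\infty}\frac{W(n,r)}{n^{h(r)}}$$
exist, and what are their values?
\end{question}

To our knowledge, neither limit was known for any $r\ge5$. We answer Question \ref{question} for all multiples of three. For the other values of $r$ we prove bounds, but we do not settle the question. The results are stated in the next three subsections.

\medskip
\noindent{\bf Notation.} We write $[n]=\{1,\ldots,n\}$. The {\it codegree} $\deg(Y)$ of a set $Y$ is the number of edges containing it. For a positive integer $k$ we put
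$$M:=\binom{2k}{k},\qquad R:=\binom{3k}{k},\qquad \sigma:=\min_{d\in\{1,2,\ldots\}}\Big(d+\frac Md\Big).$$
Unless stated otherwise, asymptotic notation refers to the number of vertices tending to infinity with all other parameters fixed.

\subsection{The exact values of $\pi_U(3k)$ and $\pi_W(3k)$}

\noindent The two values of $U$ in \eqref{small} are the sizes of Steiner triple and quadruple systems. For $r=3k$ we have $h(r)=2k$, and a $3k$-graph in which every $2k$-set has codegree one has
\begin{equation}\label{steiner}
\frac1R\binom{n}{2k}\sim\frac{k!}{(3k)!}\,n^{2k}
\end{equation}
edges. Our main theorem shows that union-free $3k$-graphs can be much larger than this.

\begin{theorem}\label{main}
For every integer $k\ge1$,
$$\pi_U(3k)=\frac{M}{\sigma-1}\cdot\frac{k!}{(3k)!}\qquad\text{and}\qquad \pi_W(3k)=\frac{\sigma+1}{2}\cdot\frac{k!}{(3k)!}.$$
\end{theorem}

The case $k=1$ agrees with \eqref{small}. The first new values are $\pi_U(6)=1/240$ and $\pi_W(6)=1/120$, whereas \eqref{steiner} gives $1/360$. As $k\to\infty$, the two factors in the theorem are asymptotic to $\sqrt M/2$ and $\sqrt M$.

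The upper bounds extend the counting argument of Frankl and F\"uredi, and they tell us what a construction must look like. Call two edges $A,B$ of a $3k$-graph {\it adjacent} if $|A\cap B|=2k$. A {\it split} is an unordered pair of disjoint $k$-sets, and its {\it support} is their union; each $2k$-set supports $M/2$ splits. The {\it trade} of adjacent edges $A,B$ is the split $\{A\setminus B,B\setminus A\}$. In a union-free hypergraph no split is a trade twice, and the support of a trade has codegree zero. To attain Theorem \ref{main}, nearly every $2k$-set must therefore be of one of two kinds. Either its codegree is a minimizer of $d+M/d$, or its codegree is zero and each of its splits is a trade exactly once.

We obtain this structure by the method that Shangguan and Tamo \cite{ST}, extending work of Glock \cite{Glock}, used for the Brown--Erd\H{o}s--S\'os problem. One designs a finite {\it component} and packs its copies so that edges with a large intersection always belong to the same copy. The density is then read off from the component. As in \cite{six-four}, forbidden configurations that are spread over several copies are excluded by a theorem on conflict-free matchings.

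Let $\cA$ be a hypergraph, possibly with repeated edges, in which some sets of two, three or four edges are declared to be {\it conflicts}. Let $\Gamma_{i,j}$ be the largest number of conflicts of size $j$ that contain $i$ given edges. The following is a special case of a theorem of Delcourt and Postle. A closely related theorem was proved independently by Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}.

\begin{lemma}[see Corollary 1.17 of \cite{DP}]\label{matching}
Fix $\ell\ge2$ and $\varepsilon,K>0$, and let $\Delta\to\infty$. Suppose that the edges of $\cA$ have size at most $\ell$, every vertex is in at most $\Delta$ edges, and every two vertices are in at most $\Delta^{1-\varepsilon}$ edges. Suppose also that
$$\Gamma_{1,2}\le\Delta^{1-\varepsilon},\qquad \Gamma_{1,j}\le K\Delta^{j-1}\quad(j=3,4),\qquad \Gamma_{i,j}\le\Delta^{j-i-\varepsilon}\quad(2\le i<j\le4).$$
Then the edges of $\cA$ can be partitioned into at most $(1+o(1))\Delta$ matchings, none of which contains a conflict. In particular, one of these matchings has at least $(1-o(1))|\cA|/\Delta$ edges.
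\end{lemma}

One cannot get Theorem \ref{main} just by taking the $3k$-subsets of $[n]$ as edges and the forbidden configurations as conflicts. In that setting $\Delta=\Theta(n^k)$, and two adjacent sets lie in $\Theta(\Delta^2)$ conflicts of size four, so the condition on $\Gamma_{2,4}$ fails. The component lets us avoid this obstacle, by making the trades part of the packing.

\begin{construction}\label{outline}
The extremal hypergraphs are built in three steps.
\begin{itemize}
\item[\rm(1)] Find a finite $3k$-graph $\cG$, free of the forbidden configurations, in which almost all $2k$-sets of positive codegree have the required codegree (Subsection \ref{component}).
\item[\rm(2)] Show that copies of $\cG$ can be packed so that no covered $2k$-set and no trade occurs in two copies, while keeping control of all configurations of at most four edges (Subsection \ref{packing}).
\item[\rm(3)] Choose at random which $2k$-sets may be covered and which splits may be trades, and apply the packing to the copies that respect this choice (Subsection \ref{finish}).
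\end{itemize}
\end{construction}

The random choice in the last step is modelled on the colored packing method of Frankl and F\"uredi \cite{FF87}.

\subsection{Exact values for three related problems}

\noindent A code in $[q]^r$ can be viewed as an $r$-partite $r$-graph with parts of size $q$. The code is {\it $\overline2$-separable} if this hypergraph is union-free. Let $S(q,r)$ be the largest size of such a code. Gao and Ge \cite{GG} proved that $S(q,3k)\le\frac32q^{2k}-\frac12q^k$. This is tight for $k=1$ \cite{CJM}, and it has the right order for all $k$ (see \cite{Blackburn}).

Let $P(n,r)$ be the largest number of vectors in $\mathbb F_2^n$ of weight at most $r$ such that any four are linearly independent. These are the columns of a sparse parity-check matrix of a code of distance at least five. Lefmann, Pudl\'ak and Savick\'y \cite{LPS} showed that $P(n,3k)=\Theta(n^{2k})$.

Finally, call four distinct sets a {\it double cover} if every element of their union belongs to at least two of them. A hypergraph without a double cover is {\it locally $4$-thin} (see \cite{AFK,LSZ2}). Let $T(n,r)$ be the largest size of a locally $4$-thin $r$-graph on $n$ vertices.

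\begin{theorem}\label{codes}
For every integer $k\ge1$,
$$\lim_{q\to\infty}\frac{S(q,3k)}{q^{2k}}=\frac32\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{P(n,3k)}{n^{2k}}=\lim_{n\to\infty}\frac{T(n,3k)}{n^{2k}}=\frac{2\cdot k!}{(3k)!}.$$
\end{theorem}

In particular, the bound of Gao and Ge is asymptotically tight for every $k$.

\subsection{Lower and upper bounds for every uniformity}

\noindent When $3\nmid r$, the exponent $h(r)$ is larger than the exponent $2r/3$ given by a random construction, and Construction \ref{outline} does not apply. An algebraic construction still gives the dependence on $r$ up to an exponential factor.

\begin{theorem}\label{general}
There is an absolute constant $c$ such that for every $r\ge2$,
$$c^{-r}r^{-2r/3}\le\liminf_{n\to\infty}\frac{U(n,r)}{n^{h(r)}}\le\limsup_{n\to\infty}\frac{W(n,r)}{n^{h(r)}}\le c^{r}r^{-2r/3}.$$
\end{theorem}

\subsection{Outline of the paper}

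\noindent Section \ref{related} discusses two neighbouring lines of research. All upper bounds are proved in Section \ref{upper}. Section \ref{lower} carries out Construction \ref{outline}, and Section \ref{algebraic} contains the construction for Theorem \ref{general}.

\section{Related work}\label{related}

\subsection{Sparse hypergraphs}

\noindent Brown, Erd\H{o}s and S\'os \cite{BES} asked for the largest size $f_r(n,v,e)$ of an $r$-graph in which no $e$ edges lie on $v$ vertices. Glock \cite{Glock} found the limit of $f_3(n,5,3)/n^2$. Shangguan and Tamo \cite{ST} proved that $f_r(n,3r-4,3)/n^2\to1/(r^2-r-1)$, using an induced packing of a component graph. Components were combined with conflict-free matchings in \cite{six-four}; see \cite{CHL} for recent progress.

In the packing of \cite{ST}, certain pairs of vertices have to stay uncovered. This costs nothing asymptotically, because one uncovered pair can serve arbitrarily many copies. In our problem an uncovered $2k$-set can support only $M/2$ trades. A positive proportion of all $2k$-sets must therefore be set aside, and these sets must themselves be used efficiently.

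\subsection{Unions of more than two edges}

\noindent A hypergraph is {\it $t$-union-free} if distinct sets of at most $t$ edges have distinct unions. For $t\ge3$, bounds on the exponent were given in \cite{ST2}. Liu, Shangguan and Zhang \cite{LSZ1} recently obtained sharp asymptotics for most parameters with $t\ge3$, by means of locally sparse induced packings. They studied cancellative and locally thin hypergraphs in \cite{LSZ2}.

For $t\ge3$ the basic upper bound $O(n^{\lceil r/(t-1)\rceil})$ holds because no edge is covered by $t-1$ others. For $t=2$ this condition is empty. The exponent is then governed by four-cycles between the subsets of the edges, and the extremal structure is different.

\section{Proofs of the upper bounds}\label{upper}

\noindent A {\it rectangle} consists of four edges $X\cup Y$, $X\cup Y'$, $X'\cup Y$, $X'\cup Y'$, where $X\ne X'$, $Y\ne Y'$, and $X\cup X'$ is disjoint from $Y\cup Y'$. The first and last of these edges have the same union as the other two, and every vertex is covered an even number of times. Thus rectangles are forbidden in all of our problems. Let $t(\cF)$ denote the number of adjacent pairs in a $3k$-graph $\cF$.

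\begin{lemma}\label{rectangle}
Let $\cF$ be an $r$-graph on $[n]$ without rectangles.
\begin{itemize}
\item[\rm(i)] If $a=\lceil r/3\rceil$ and $b=r-a$, then $|\cF|\le\binom nb+\binom na\binom nb^{1/2}=O(n^{h(r)})$.
\item[\rm(ii)] If $r=3k$, then distinct adjacent pairs have distinct trades, and
$$\sum_{|Y|=2k}\binom{\deg(Y)}2=t(\cF)+O(n^{2k-1}).$$
\end{itemize}
\end{lemma}

\begin{proof}
The sum $\sum_{|Y|=b}\binom{\deg(Y)}2$ counts the pairs $(Y,\{X,X'\})$ in which $X,X'$ are distinct $a$-sets, disjoint from $Y$, and both $X\cup Y$ and $X'\cup Y$ are edges. As there are no rectangles, $\{X,X'\}$ determines $Y$. This proves (ii), because only $O(n^{2k-1})$ pairs of $k$-sets intersect.

It also shows that the sum is at most $\frac12\binom na^2$. Put $m=\sum_{|Y|=b}\deg(Y)\ge|\cF|$. The Cauchy--Schwarz inequality gives $m\big(m-\binom nb\big)\le\binom nb\binom na^2$. Part (i) follows, since $b\le a+b/2=h(r)$.
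\end{proof}

As $r\to\infty$, both $1/b!$ and $1/(a!\sqrt{b!})$ are at most $2^{O(r)}r^{-2r/3}$. Hence (i) gives the upper bound in Theorem \ref{general}. In the rest of this section $r=3k$ and $Y$ ranges over the $2k$-subsets of $[n]$, so that $\sum_Y\deg(Y)=R|\cF|$.

\begin{proof}[{\bf Proof of Theorem \ref{main}, the upper bounds}]
Let $\cF$ be union-free. The support of a trade lies in no edge, so by Lemma \ref{rectangle}(ii),
$$\sum_Y\deg(Y)(\deg(Y)-1)\le M\cdot|\{Y:\deg(Y)=0\}|+O(n^{2k-1}).$$
Every integer $d\ge1$ satisfies $(\sigma-1)d\le d(d-1)+M$. Therefore
\begin{equation}\label{weighted}
(\sigma-1)R|\cF|\le\sum_{Y:\,\deg(Y)>0}\Big(\deg(Y)(\deg(Y)-1)+M\Big)\le M\binom n{2k}+O(n^{2k-1}).
\end{equation}

Now let $\cF$ be weakly union-free, so that $2t(\cF)\le M\binom n{2k}$. Choose $d$ with $d+M/d=\sigma$. Every integer $y$ satisfies $(y-d)(y-d-1)\ge0$, that is, $2dy\le y(y-1)+d(d+1)$. Summing over $y=\deg(Y)$ gives
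$$R|\cF|\le\frac{M+d(d+1)}{2d}\binom n{2k}+O(n^{2k-1})=\frac{\sigma+1}2\binom n{2k}+O(n^{2k-1}).$$
Both bounds now follow from \eqref{steiner}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{codes}, the upper bounds}]
The bound on $S(q,3k)$ is that of \cite{GG}. For $P(n,3k)$, Lemma \ref{rectangle}(i) shows that there are only $O(n^{2k-1/2})$ vectors of weight less than $3k$. So for both $P$ and $T$ it suffices to consider a $3k$-graph $\cF$ in which no four distinct edges cover every vertex an even number of times. Distinct pairs of edges then have distinct symmetric differences, whence $t(\cF)\le\binom n{2k}$. Since $y\le1+\binom y2$ for all integers $y\ge0$, we get $R|\cF|\le2\binom n{2k}+O(n^{2k-1})$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{codes}, the lower bounds}\label{lower}

\subsection{Counting configurations}\label{counting}

\noindent We apply Lemma \ref{matching} twice, and first collect what the two applications have in common. The {\it excess} of a list of sets is
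$$x(S_1,\ldots,S_j):=\sum_{i=1}^j|S_i|-\Big|\bigcup_{i=1}^jS_i\Big|-2k(j-1).$$
A single set has excess zero, and $x(S_1,S_2)=|S_1\cap S_2|-2k$.

In both applications each edge of $\cA$ is attached to a $v$-subset of an $n$-element ground set, and each $v$-subset has $O(1)$ edges attached to it. For a set $Q$ of edges of $\cA$, let $x(Q)$ be the excess of the corresponding list of $v$-sets.

\begin{fact}\label{extension}
Let $1\le i<j\le4$ and let $Q'$ be a set of $i$ edges of $\cA$. For every integer $y$, the number of sets $Q\supset Q'$ of $j$ edges with $x(Q)\ge x(Q')+y$ is $O(n^{(j-i)(v-2k)-y})$.
\end{fact}

Indeed, passing from $Q'$ to $Q$ adds exactly $(j-i)(v-2k)+x(Q')-x(Q)$ elements to the union.

Call a double cover {\it exact} if every element of its union lies in exactly two of its members. Counting incidences gives the next fact.

\begin{fact}\label{cover}
If $3k$-sets $A,B,C,D$ form a double cover, then their union has at most $6k$ elements, and so $x(A,B,C,D)\ge0$. Equality holds if and only if the double cover is exact. In that case
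$$|A\cap B|=|C\cap D|\qquad\text{and}\qquad|A\cap B|+|A\cap C|+|A\cap D|=3k.$$
\end{fact}

We also need a standard concentration estimate.

\begin{fact}\label{concentration}
Give independent random labels to the $2k$-subsets of $[n]$. Let $u\ge1$ be fixed and let $V_0\subseteq[n]$ have bounded size. For each $u$-set $L\subseteq[n]\setminus V_0$, let $X_L=O(1)$ depend only on the labels of the sets $Z\subseteq V_0\cup L$ with $Z\not\subseteq V_0$. Then, with probability $1-\exp(-\Omega(n^{1/3}))$, the sum $\sum_LX_L$ is within $n^{u-1/3}$ of its expectation.
\end{fact}

\begin{proof}
For $i\ge1$ there are $O(n^i)$ sets $Z$ with $|Z\setminus V_0|=i$, and changing the label of one of them changes the sum by $O(n^{u-i})$. The squares of these effects add up to $O(n^{2u-1})$. Now apply the bounded differences inequality \cite{McD}.
\end{proof}

The failure probability is small enough for a union bound over all choices of $V_0$.

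\subsection{The component $\cG$}\label{component}

\noindent For a $3k$-graph $\cG$, let $\partial\cG$ be the family of $2k$-sets of positive codegree, and put $s(\cG):=|\partial\cG|$.

\begin{definition}
A {\rm component} is a nonempty, $3k$-partite, locally $4$-thin $3k$-graph in which any two edges share at most $2k$ vertices.
\end{definition}

In a component $t(\cG)=\sum_{Y\in\partial\cG}\binom{\deg(Y)}2$. A vertex-disjoint union of components is again a component, since any one or two distinct edges have a vertex that they cover only once.

\begin{observation}\label{distinct}
In a component $\cG$, the members of $\partial\cG$ and the supports of the trades of the adjacent pairs are $s(\cG)+t(\cG)$ distinct sets.
\end{observation}

Indeed, the support of a trade has two vertices in one part, so it is not in $\partial\cG$. Two distinct adjacent pairs with the same symmetric difference would form a double cover.

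\begin{lemma}\label{components}
For every integer $d\ge1$ and every $\theta\in[0,1]$ there is a sequence of components $\cG$ along which
$$\frac{R|\cG|}{s(\cG)}\to d+\theta\qquad\text{and}\qquad\frac{2t(\cG)}{s(\cG)}\to d(d-1)+2\theta d.$$
\end{lemma}

\begin{proof}
It is enough to treat $\theta=0$. For general $\theta$, take a vertex-disjoint union of components for $d$ and for $d+1$, in which the latter contribute a proportion of $\partial\cG$ tending to $\theta$.

We cover a sparse random family of $2k$-sets $d$ times. Sparseness makes repeated trades rare enough to be treated as conflicts. Take $3k$ disjoint parts of size $N$, where $N\to\infty$, and call a set {\it transversal} if it has at most one vertex in each part. Put each transversal $2k$-set into a family $\cY$ independently with probability
$$\rho:=N^{-1/(24R)}.$$
A {\it clique} is a transversal $3k$-set all of whose $2k$-subsets are in $\cY$. Call an exact double cover {\it simple} if any two of its members share at most $2k$ vertices.

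\begin{claim}\label{random}
With probability $1-o(1)$, the family $\cY$ is nonempty and the following hold.
\begin{itemize}
\item[\rm(a)] Every member of $\cY$ lies in $(1+o(1))N^k\rho^{R-1}$ cliques.
\item[\rm(b)] Every clique lies in $O(N^{3k}\rho^{3R-2})$ simple double covers formed by cliques.
\item[\rm(c)] Every two adjacent cliques lie in $O(N^{2k}\rho^{2R-1})$ simple double covers formed by cliques.
\end{itemize}
\end{claim}

\noindent{\it Proof of Claim \ref{random}.} In each case let $V_0$ be the union of the given sets. We count extensions by transversal sets in which all $2k$-subsets not contained in $V_0$ belong to $\cY$.

In (a) there are $N^k$ candidates, and each requires $R-1$ members of $\cY$.

In (b), by Fact \ref{cover}, a candidate $(B,C,D)$ for the given set $A$ has $3k$ vertices outside $A$. At most one of $|A\cap B|,|A\cap C|,|A\cap D|$ equals $2k$. So at most two of the six pairs share a $2k$-set, and each such pair shares only one. Hence a candidate requires at least $3R-2$ members of $\cY$ that are not contained in $A$.

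In (c), a candidate $(C,D)$ for the adjacent sets $A,B$ has exactly $2k$ vertices outside $A\cup B$, namely those of $C\cap D$. The sets $C$ and $D$ have $2R-1$ subsets of size $2k$ altogether, and none of them is contained in $A\cup B$.

This gives the stated expectations. Since $\rho^{3R}=N^{-1/8}$, the error terms of Fact \ref{concentration} are of smaller order than the stated quantities. The claim follows.

\medskip
Fix such a family $\cY$. Let $\cA$ have vertex set $\cY\times[d]$. For each clique $A$ and each $i\in[d]$, it has the edge $\binom A{2k}\times\{i\}$, which is attached to $A$. By (a), its maximum degree $\Delta$ and its size satisfy
$$\Delta=(1+o(1))N^k\rho^{R-1},\qquad|\cA|=(1+o(1))\,d|\cY|\Delta/R.$$
The choice of $\rho$ ensures that
\begin{equation}\label{spare}
N^{jk-1}=O(\rho\Delta^j)\qquad(j=1,2,3).
\end{equation}
Two vertices of $\cA$ therefore lie in $O(N^{k-1})=O(\rho\Delta)$ edges. A set $Q$ of edges of $\cA$ is declared a conflict in two cases:
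\begin{itemize}
\item[(I)] $2\le|Q|\le4$, $x(Q)\ge1$, and every nonempty proper subset of $Q$ has excess at most zero;
\item[(II)] $|Q|=4$ and the corresponding cliques form a simple double cover.
\end{itemize}
We check that $\Gamma_{i,j}=O(\rho\Delta^{j-i})$ for $1\le i<j\le4$. For type (I) this follows from Fact \ref{extension}, with $v=3k$ and $y=1$, and from \eqref{spare}. For type (II) there are three cases.
\begin{itemize}
\item One edge lies in $O(\rho\Delta^3)$ such conflicts, by (b).
\item Two edges with adjacent cliques lie in $O(\rho\Delta^2)$ such conflicts, by (c). If their cliques share $a<2k$ vertices, then the other two cliques have just $a$ new vertices, and the count is $O(N^{2k-1})=O(\rho\Delta^2)$.
\item Three members of an exact double cover determine the fourth, so three edges lie in $O(1)=O(\rho\Delta)$ such conflicts.
\end{itemize}
As $\Delta\le N^k$, we have $\rho\le\Delta^{-1/(24kR)}$. Lemma \ref{matching} thus applies with $\varepsilon=1/(25kR)$, and gives a conflict-free matching with $(1-o(1))d|\cY|/R$ edges. Let $\cG$ consist of the corresponding cliques.

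By (I), any four or fewer of these cliques have excess at most zero. In particular they are distinct, and any two share at most $2k$ vertices. By Fact \ref{cover} a double cover in $\cG$ would be simple, and this is excluded by (II). So $\cG$ is a component.

Finally, $\partial\cG\subseteq\cY$, every member of $\cY$ has codegree at most $d$, and these codegrees add up to $R|\cG|=(1-o(1))d|\cY|$. Hence all but $o(|\cY|)$ members of $\cY$ have codegree exactly $d$, and both limits follow.
\end{proof}

\subsection{Packing copies of the component}\label{packing}

\noindent Fix a component $\cG$ with $v$ vertices, and let $n\to\infty$. An injection $\psi:V(\cG)\to[n]$ defines a copy $\psi(\cG)$. We say that $\psi$ {\it uses} the members of $\partial\psi(\cG)$ and the trades of $\psi(\cG)$. These are objects of two different kinds: using a split does not count as using its support.

\begin{lemma}\label{mainlemma}
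Let $\Delta=\Theta(n^{v-2k})$, and let $\Psi$ be a set of injections $V(\cG)\to[n]$ such that every $2k$-set and every split is used by at most $\Delta$ of them. Then there is an edge-disjoint union $\cF$ of at least $(1-o(1))|\Psi|/\Delta$ copies $\psi(\cG)$, $\psi\in\Psi$, with the following properties.
\begin{itemize}
\item[\rm(i)] Any two edges share at most $2k$ vertices, and adjacent edges lie in the same copy.
\item[\rm(ii)] Every double cover in $\cF$ consists of two adjacent pairs whose trades are distinct splits with the same support.
\item[\rm(iii)] $\cF$ is weakly union-free.
\item[\rm(iv)] If three distinct edges satisfy $A\cup B=A\cup C$, then $B$ and $C$ are adjacent.
\end{itemize}
\end{lemma}

\begin{proof}
The vertices of $\cA$ are the $2k$-sets and the splits in $[n]$. Each $\psi\in\Psi$ gives one edge, which consists of the objects used by $\psi$ and is attached to the image of $\psi$. By Observation \ref{distinct}, two vertices of an edge of $\cA$ involve at least $2k+1$ elements of $[n]$. Hence two vertices lie in $O(n^{v-2k-1})=O(\Delta/n)$ edges.

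Declare a set $Q$ of edges to be a conflict if
\begin{itemize}
\item $|Q|=2$ and $x(Q)\ge1$, or
\item $|Q|\in\{3,4\}$, $x(Q)\ge0$, and $x(Q')<x(Q)$ for every $Q'\subsetneq Q$ with $|Q'|\ge2$.
\end{itemize}
Fact \ref{extension} gives $\Gamma_{1,2}=O(\Delta/n)$, $\Gamma_{1,j}=O(\Delta^{j-1})$, and $\Gamma_{i,j}=O(\Delta^{j-i}/n)$ for $2\le i<j\le4$. So Lemma \ref{matching} applies with $\varepsilon=1/(2v)$. Let $\cF$ be the union of the copies in the resulting matching. These copies have three properties.
\begin{itemize}
\item[(P1)] Edges from different copies share fewer than $2k$ vertices, and different copies have no common trade. This holds because we chose a matching.
\item[(P2)] Any four or fewer copies have excess at most zero, since a minimal set of positive excess would be a conflict. In particular, two copies share at most $2k$ vertices.
\item[(P3)] If four copies have excess zero, then two of them share exactly $2k$ vertices. To see this, take a minimal subset of at least two copies with excess zero. If it had more than two members, it would be a conflict by (P2).
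\end{itemize}
Property (P1) shows that the copies are edge-disjoint and that (i) holds.

To prove (ii), let $A,B,C,D$ be a double cover. Its edges do not all come from one copy, because $\cG$ is locally $4$-thin. We consider the other possibilities in turn.

\smallskip
{\it Four copies.} Let $V_1,\ldots,V_4$ be their vertex sets. Up to the constant $6k$, the excess of four sets is the sum of $\max\{\mu(z)-1,0\}$ over all vertices $z$, where $\mu(z)$ is the number of the sets containing $z$. By Fact \ref{cover} and (P2),
$$0\le x(A,B,C,D)\le x(V_1,V_2,V_3,V_4)\le0.$$
So each vertex contributes equally to the two sums. It follows that a vertex lying in at least two of the $V_i$ lies in each of the corresponding edges. By (P3), two of the edges then share $2k$ vertices, contrary to (P1).

\smallskip
{\it Three copies.} Say that $A$ and $B$ lie in the same copy. Then $|A\cup B|\ge4k$, and
$$x(A\cup B,C,D)=|A\cup B|+2k-|A\cup B\cup C\cup D|\ge0.$$
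Enlarging sets does not decrease the excess, so (P2) forces equality. Thus $|A\cap B|=2k$ and the double cover is exact. Fact \ref{cover} gives $|C\cap D|=2k$, again contrary to (P1).

\smallskip
{\it Two copies.} If three of the edges were in one copy, then all $3k$ vertices of the fourth would be common to the two copies, contrary to (P2). So we may assume that $A,B$ lie in one copy and $C,D$ in the other. Both $A\sd B$ and $C\sd D$ consist of vertices common to the two copies, and each has at least $2k$ elements. By (P2) they are the same $2k$-set. The two trades are distinct by (P1), which proves (ii).

\smallskip
For (iii), suppose that four distinct edges satisfy $A\cup B=C\cup D$. They form a double cover, so as just shown they form two adjacent pairs in two copies. These pairs are not $\{A,B\}$ and $\{C,D\}$, since the copies would then share $4k$ vertices. We may therefore assume that they are $\{A,C\}$ and $\{B,D\}$, with $A\sd C=B\sd D$. Now $A\setminus C\subseteq D$, so
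$$A\setminus C\subseteq D\cap(B\sd D)=D\setminus B.$$
Both sides have $k$ elements. Hence the two trades coincide, contrary to (ii).

For (iv), we have $B\sd C\subseteq A$. The three edges do not lie in one copy, because $\cG$ is $3k$-partite. If they lie in three copies, then (P1) gives $|A\cup B\cup C|\le3k+|B\cap C|<5k$. This means that $x(A,B,C)>0$, contrary to (P2). So they lie in two copies. Since $B\subseteq A\cup C$ and $C\subseteq A\cup B$, property (P2) shows that the edge which is alone in its copy is $A$. Then $B\sd C$ is common to both copies and has at most $2k$ elements. By (i), the edges $B$ and $C$ are adjacent.
\end{proof}

\subsection{Establishing the lower bounds}\label{finish}

\noindent Fix a component $\cG$ with $v$ vertices, $s=s(\cG)$ and $t=t(\cG)>0$, and fix $\alpha,\beta\in(0,1]$. We choose a family $\cY$ of $2k$-subsets of $[n]$ and a family $\cT$ of splits. Independently for each $2k$-set $Z$, a random label decides whether $Z\in\cY$ and which of the splits of $Z$ are in $\cT$. The distribution of the label is specified below. In every case a given set is in $\cY$ with probability $\alpha$, and a given split is in $\cT$ with probability $\beta$.

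Let $\Psi$ consist of the injections that use only members of $\cY$ and $\cT$. By Observation \ref{distinct}, the $s+t$ conditions on an injection are independent. Among all injections, the proportion using a given $2k$-set is $s/\binom n{2k}$, and the proportion using a given split is $2t/\big(M\binom n{2k}\big)$. Apply Fact \ref{concentration} with $V_0$ empty, with $V_0$ a given $2k$-set, and with $V_0$ the support of a given split. It shows that with probability $1-o(1)$ we have $|\Psi|=(1+o(1))\alpha^s\beta^tn^v$, and the members of $\cY$ and of $\cT$ are each used by
$$(1+o(1))\frac{s|\Psi|}{\alpha\binom n{2k}}\qquad\text{and}\qquad(1+o(1))\frac{2t|\Psi|}{\beta M\binom n{2k}}$$
injections in $\Psi$, respectively. Lemma \ref{mainlemma} now gives a $3k$-graph $\cF$ with
\begin{equation}\label{size}
|\cF|\ge(1-o(1))\,\lambda\cdot\frac1R\binom n{2k},\qquad\text{where}\quad\lambda:=\frac{R|\cG|}{s}\min\Big\{\alpha,\frac{\beta Ms}{2t}\Big\}.
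\end{equation}
Moreover $\partial\cF\subseteq\cY$, and by part (i) of that lemma every trade of $\cF$ is in $\cT$. In each application we first let $n\to\infty$, and then let $\cG$ run through a sequence given by Lemma \ref{components}.

\begin{proof}[{\bf Proof of Theorem \ref{main}, the lower bounds}]
For union-free hypergraphs, choose $d\ge2$ with $d+M/d=\sigma$. This is possible because $2+M/2\le1+M$. Put
$$\theta=0,\qquad\alpha=\frac{M}{M+d(d-1)},\qquad\beta=1-\alpha.$$
With probability $\alpha$, the set $Z$ goes into $\cY$ and none of its splits goes into $\cT$. Otherwise $Z\notin\cY$ and all its splits go into $\cT$. No trade of $\cF$ then has its support inside an edge. By parts (iii) and (iv) of Lemma \ref{mainlemma}, $\cF$ is union-free. Since $\beta M/(d(d-1))=\alpha$, we get $\lambda\to d\alpha=M/(\sigma-1)$.

For weakly union-free hypergraphs, take $\alpha=\beta=1$. Choose $d\ge1$ and $\theta\in[0,1]$ with $d(d-1)+2\theta d=M$. Then $\cF$ is weakly union-free, and
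$$\lambda\to d+\theta=\frac12\Big(d+\frac Md+1\Big)\ge\frac{\sigma+1}2.$$
Together with \eqref{steiner} and \eqref{size}, this proves the theorem.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{codes}, the lower bounds}]
Let $\cY$ contain all $2k$-sets, and let $\cT$ contain one uniformly chosen split of each. Thus $\alpha=1$ and $\beta=2/M$. With $d=2$ and $\theta=0$ we get $\lambda\to2$. By Lemma \ref{mainlemma}(ii), $\cF$ is locally $4$-thin, which gives the bound on $T(n,3k)$. In particular, no four distinct edges have characteristic vectors with sum zero over $\mathbb F_2$. If three did, then $A=B\sd C$, and Lemma \ref{mainlemma}(iv) would give $|A|=2k$, which is false. This proves the bound on $P(n,3k)$.

For separable codes take $d=1$ and $\theta=1/2$, so that $R|\cG|/s\to3/2$ and $2t/s\to1$. Replace $\cG$ by the vertex-disjoint union of $(3k)!$ copies of itself, with the parts permuted in all possible ways. This does not change either ratio. Divide a set of $n=3kq$ vertices into $3k$ parts of size $q$, and let $\Psi$ consist of all injections that respect the parts.

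There are $Rq^{2k}$ transversal $2k$-sets. There are $\frac12Rq^k(q-1)^k$ splits whose two members are transversal and meet the same $k$ parts. By symmetry, all these sets are used equally often, all these splits are used equally often, and nothing else is used. Lemma \ref{mainlemma} therefore gives a weakly union-free $3k$-partite $3k$-graph with at least
$$(1-o(1))\frac{R|\cG|}{\max\{s,2t\}}\,q^{2k}$$
edges. Being $3k$-partite, it is union-free. The coefficient tends to $3/2$, as required.
\end{proof}

\begin{remark}
Let $\cF$ be a union-free $3k$-graph with $(1-o(1))U(n,3k)$ edges. By Theorem \ref{main} and \eqref{weighted}, all but $o(n^{2k})$ of the $2k$-sets have codegree either zero or a minimizer of $d+M/d$. For $k\ge2$ the value $d=1$ is not a minimizer. So, in contrast with a Steiner system, almost no $2k$-set lies in exactly one edge of $\cF$.
\end{remark}

\section{Proof of Theorem \ref{general}, the lower bound}\label{algebraic}

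\noindent As in \cite{FF86}, the edges are the solutions of equations over a finite field. We label the vertices at random and require the sum of the labels on an edge to lie on a parabola, which is the standard example of a Sidon set.

\begin{fact}\label{independent}
Let $p>r$ be a prime. The characteristic vectors of three distinct $r$-sets are linearly independent over $\mathbb F_p$. If those of four distinct $r$-sets are dependent, then the sets can be named so that $\mathbf1_A+\mathbf1_B=\mathbf1_C+\mathbf1_D$.
\end{fact}

\begin{proof}
All the vectors have the same nonzero coordinate sum, so a linear dependence is an affine dependence. An affine subspace of dimension $j$ projects bijectively onto some $j$ coordinates. Hence a line contains at most two $0$--$1$ vectors. Four such vectors in a plane project onto $\{0,1\}^2$, and so form a parallelogram.
\end{proof}

Put $a=\lceil r/3\rceil$ and $b=r-a$, and choose a prime
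$$p=(1+o(1))\,1000^r\,r^{-r/3}\,n^{b/2}.$$
Choose $\xi:[n]\to\mathbb F_p^2$ uniformly at random, and write $\xi(A)=\sum_{i\in A}\xi(i)$. Let $\cF_0$ consist of the $r$-sets $A$ with $\xi(A)\in\{(z,z^2):z\in\mathbb F_p\}$. Its expected size is $\binom nr/p$. Call the following tuples of distinct edges of $\cF_0$ {\it bad}:
\begin{itemize}
\item[(1)] pairs $(A,B)$ with $|A\setminus B|<a$;
\item[(2)] pairs $(A,B)$ with $|A\setminus B|\le b$ and $\xi(A)=\xi(B)$;
\item[(3)] triples whose union has at most $r+b$ vertices;
\item[(4)] quadruples with independent characteristic vectors whose union has at most $2r-1$ vertices.
\end{itemize}

For these four types let $(u,j)$ be $(a-1,1)$, $(b,2)$, $(b,2)$ and $(r-1,3)$, respectively. A bad tuple has at most $u$ vertices outside its first member, so there are at most $\binom nr\binom nu2^{6r}$ candidates. Sets with independent characteristic vectors have independent uniform sums. Hence each candidate is bad with probability $p^{-j-1}$. In all four cases
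$$\frac{jr}3-1\le u\le\frac{jb}2.$$
Using $u!\ge r^ue^{-r}$, we obtain for large $n$ that
$$2^{6r}\binom nu p^{-j}\le(1+o(1))\,r\Big(\frac{64e}{1000}\Big)^r<\frac1{10}.$$
Delete the first member of every bad tuple. For some choice of $\xi$, this leaves an $r$-graph $\cF$ with no bad tuples and with
$$|\cF|\ge\frac1{2p}\binom nr\ge\Big(\frac12-o(1)\Big)1000^{-r}\,r^{-2r/3}\,n^{h(r)}.$$

It remains to check that $\cF$ is union-free. If three distinct edges satisfy $B\sd C\subseteq A$, then (1) gives $|A\cup B\cup C|\le r+|B\cap C|\le r+b$, which is excluded by (3).

Suppose that four distinct edges satisfy $A\cup B=C\cup D$. If this union has $2r$ vertices, then $\mathbf1_A+\mathbf1_B=\mathbf1_C+\mathbf1_D$. Otherwise the same equation holds after renaming, by (4) and Fact \ref{independent}. Hence $\xi(A)+\xi(B)=\xi(C)+\xi(D)$. As $p$ is odd, two points of the parabola are determined up to order by their sum, so we may assume that $\xi(A)=\xi(C)$. By (2), $|A\setminus C|>b$. The sets $A\setminus C$ and $A\setminus D$ are disjoint, and therefore $|A\setminus D|<a$. This is excluded by (1), and the proof is complete.\hfill$\square$

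\end{document}
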